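\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\adj}{\mathop{\rm adj}}

\title{A Proof of Lev's Conjecture on Covering Sets of Residues
by Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $l_n(p)$ be the least $l$ such that every set of $n$ residues modulo
the prime $p$ lies in an arithmetic progression of length $l$. The problem
of estimating $l_n(p)$ is due to E. G. Straus. V. F. Lev found its order of
magnitude, conjectured an asymptotic formula for each fixed $n$, and proved
that formula for $n=3$. We prove the conjecture for every $n$, with a power
saving that is uniform in $n$:
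$$
l_n(p)\ =\ 2\,n^{-1/(n-1)}\,p^{1-1/(n-1)}
\left(1+O\left(p^{-1/(13(n-1))}\right)\right),
$$
where the implied constant is absolute. Thus the formula holds throughout
the range $n=o(\log p)$.

The proof uses a lattice tiling of space, Weil's bound for Kloosterman
sums, and a change of modulus.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. Given a non-empty subset $A$ of $\Z/p\Z$, its
{\it affine diameter} $\ell(A)$ is the least integer $l\geq 0$ for which
$$
A\ \subseteq\ \{x,\ x+d,\ \ldots,\ x+ld\}
$$
for some residues $x$ and $d\neq 0$. We call $l$ the length of this
progression. Equivalently, $\ell(A)$ is the length of the shortest interval
into which $A$ can be moved by multiplying it by a non-zero residue. For
$2\leq n\leq p$ put
$$
l_n(p)\ =\ \max_{|A|=n}\ \ell(A).
$$

Dirichlet's box principle shows that $l_n(p)=O(p^{1-1/(n-1)})$. Dilating a
small set into a short interval in this way is a standard device for turning
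a question about residues into a question about integers; see, for example,
Bilu, Lev and Ruzsa \cite{blr}. The function $l_n(p)$ measures exactly how
much the device can achieve. The question of its size goes back to Straus
\cite{straus}, and the best result that we know of is the following one,
from \cite{lev}.

\begin{theorem} {\bf (V. F. Lev)} \label{lev_theorem}
For fixed $n\geq 3$ and $p\to\infty$,
$$
(1+o(1))\,p^{1-1/(n-1)}\ \leq\ l_n(p)\ \leq\
(2+o(1))\,n^{-1/(n-1)}\,p^{1-1/(n-1)}.
$$
For $n=3$ the upper bound is asymptotically attained.
\end{theorem}

The ratio of the two bounds approaches $2$ as $n$ grows. Lev conjectured
that the upper bound is always the correct one (see \cite{lev} and the
problem collection \cite{crootlev}).

\begin{conjecture} \label{lev_conjecture}
For every fixed $n$, as $p\to\infty$,
$$
l_n(p)\ =\ (2+o(1))\,n^{-1/(n-1)}\,p^{1-1/(n-1)}.
$$
\end{conjecture}

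We prove this, and we allow $n$ to grow with $p$. It is convenient to write
\begin{equation} \label{t_definition}
t\ =\ (np)^{1/(n-1)},
\end{equation}
so that the conjectured main term is $2p/t$.

\begin{theorem} \label{main_theorem}
There is an absolute constant $C$ such that for every prime $p$ and every
$2\leq n\leq p$,
$$
\frac{2p}{t}\left(1-Ct^{-1/13}\right)\ \leq\ l_n(p)\ \leq\ \frac{2p}{t}.
$$
\end{theorem}

Since $t\geq p^{1/(n-1)}$, this gives the formula in the abstract, and
Conjecture \ref{lev_conjecture} with it. More generally it gives
$l_n(p)\sim 2p/t$ whenever $n=o(\log p)$, which is the whole range in which
$2p/t=o(p)$. For fixed $n$ the proof gives the exponent $1/4$ in place of
$1/13$.

When $n$ is of order $\log p$ we do not obtain an asymptotic formula, but the
theorem still has the following consequence.

\begin{corollary} \label{threshold_corollary}
For $0<\beta<1/2$, let $\nu=\nu(\beta,p)$ be the least size of a set
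$A\subseteq\Z/p\Z$ with $\ell(A)\geq\beta p$. If $p$ is sufficiently large in
terms of $\beta$, then
$$
p^{1/\nu}\ =\ \frac{2}{\beta}\left(1+O\left(\beta^{1/13}\right)\right),
$$
where the implied constant is absolute.
\end{corollary}

Let us describe the ideas in the proof. A set of $n$ residues determines a
lattice in $\R^{n-1}$, and $\ell(A)$ is the length of its shortest non-zero
vector in a certain norm. The upper bound is then Minkowski's convex body
theorem. The unit ball of the norm is a hexagon when $n=3$ and a rhombic
dodecahedron when $n=4$. In general it is a linear image of the Voronoi cell
of the root lattice $A_{n-1}$ (see \cite{conwaysloane}), so it tiles space,
and there is a lattice for which Minkowski's theorem is sharp.

We must approximate this lattice by one that comes from a set of residues
modulo the given prime $p$. That amounts to finding an integer matrix whose
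determinant is exactly $p$ and which is close to a prescribed real matrix.
In fixed dimension, such matrices are supplied by the equidistribution
theorems of Linnik and Skubenko \cite{linnik} and of Clozel, Oh and Ullmo
\cite{cou}. Those theorems could be used in our argument if one wanted only
Conjecture \ref{lev_conjecture}. We need polynomial dependence on the
dimension, and so we build the matrix directly, adding one row and one column
at a time and keeping the determinant prime. Each step asks for a point on a
hyperbola over a prime field, which we find by the usual method of
Kloosterman sums.

This suffices as long as $n$ is at most a small power of $t$. For larger $n$
we join together examples for several smaller primes, and then pass from the
product of these primes to the modulus $p$ by rounding. Here we use the
principle, which appears for exponential sums in work of Croot \cite{croot},
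that the modulus can be changed at little cost once the multipliers that
matter are known to be small. Two additional elements are enough to ensure
this.

In the next section we prove Theorem \ref{main_theorem}, assuming one
proposition. That proposition is proved in section \ref{block_section}, and
the matrices that it requires are constructed in section
\ref{matrix_section}. Section \ref{lemma_section} contains the proofs of the
lemmas and of Corollary \ref{threshold_corollary}.

\section{Proof of Theorem \ref{main_theorem}} \label{main_section}

Put $k=n-1$. For $x\in\R^k$ write $|x|_\infty=\max_i|x_i|$ and
$|x|_1=\sum_i|x_i|$, and define
$$
\|x\|\ =\ \max(0,x_1,\ldots,x_k)\ -\ \min(0,x_1,\ldots,x_k).
$$
This is a norm, and
\begin{equation} \label{norm_comparison}
|x|_\infty\ \leq\ \|x\|\ \leq\ 2|x|_\infty.
\end{equation}
Let
$$
w(x)\ =\ \min_{z\in\Z^k}\|x+z\|,
$$
which is the length of the shortest closed arc of $\R/\Z$ containing
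$0,x_1,\ldots,x_k$. We use the same notation in every dimension. Note that
$w(-x)=w(x)$, that deleting coordinates of $x$ cannot increase $w(x)$, and
that
\begin{equation} \label{w_lipschitz}
|w(x)-w(y)|\ \leq\ 2|x-y|_\infty.
\end{equation}

If $a\in\Z^k$ and $A$ is the set of residues of $0,a_1,\ldots,a_k$, then the
definition of affine diameter says that
\begin{equation} \label{ell_formula}
\ell(A)\ =\ p\min_{1\leq\lambda\leq p-1} w\left(\frac{\lambda a}{p}\right).
\end{equation}
If some of these residues coincide, we can enlarge $A$ to a set of exactly
$n$ elements without decreasing $\ell(A)$. Hence the right side of
(\ref{ell_formula}) is at most $l_n(p)$ for every $a\in\Z^k$.

We need two classical facts about the norm. Their short proofs are given in
section \ref{lemma_section}.

\begin{lemma} \label{geometry_lemma}
The ball $\{x\in\R^k:\|x\|\leq 1\}$ has volume $n=k+1$. Every non-zero vector
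$x$ of the lattice
$$
\Gamma\ =\ \{x\in\Z^k\ :\ x_1+\cdots+x_k\equiv 0\pmod n\}
$$
satisfies $\|x\|\geq 2$.
\end{lemma}

We begin with the upper bound, which we include for completeness. We may
assume that $2p/t<p$, since $\ell(A)<p$ for all $A$. Given $A$ of size $n$,
translate it so that $A=\{0,a_1,\ldots,a_k\}$. The lattice $\Z a+p\Z^k$ has
determinant $p^{k-1}$, and the closed ball of radius $2p/t$ has volume
$$
n(2p/t)^k\ =\ 2^kp^{k-1}.
$$
By Minkowski's theorem this ball contains a non-zero lattice vector. Its norm
is less than $p$, so it is not in $p\Z^k$, and it is therefore congruent to
$\lambda a$ modulo $p$ for some $1\leq\lambda\leq p-1$. Now
(\ref{ell_formula}) gives $\ell(A)\leq 2p/t$.

The lower bound rests on the following proposition, which is proved in
section \ref{block_section}.

\begin{proposition} \label{block_prop}
There is an absolute constant $C_1$ with the following property. Let $p$ be a
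prime, let $k\geq 2$, and put $n=k+1$ and $t=(np)^{1/k}$. Then there is a
vector $a\in\Z^k$ such that for every integer $\lambda$ not divisible by $p$,
$$
w\left(\frac{\lambda a}{p}\right)\ \geq\
\frac{2}{t}\left(1-C_1n^2t^{-1/4}\right).
$$
\end{proposition}

By taking $C$ large, we may assume in the theorem that $t$ exceeds any given
absolute constant. We may also assume that $k\geq 2$, because for $n=2$ we
have $l_n(p)=1=2p/t$. Let
$$
s\ =\ \lceil t^{1/12}\rceil.
$$
If $k\leq 4s$, then $n^2t^{-1/4}=O(t^{-1/12})$, and the theorem follows from
Proposition \ref{block_prop} and (\ref{ell_formula}). So suppose that $k>4s$.
In particular, $n\geq 10$.

Write
$$
k-2\ =\ k_1+\cdots+k_J,\qquad s\leq k_j<2s,
$$
and use Bertrand's postulate to choose primes $m_j$, not necessarily
distinct, with $t^{k_j}\leq m_j\leq 2t^{k_j}$. Then
\begin{equation} \label{product_bound}
m_1\cdots m_J\ \geq\ t^{k-2}\ =\ \frac{np}{t^2}\ \geq\ \frac{10p}{t^2}.
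\end{equation}
The numbers $t_j=((k_j+1)m_j)^{1/k_j}$ satisfy
$$
t\ \leq\ t_j\ \leq\ (4s)^{1/s}\,t\ =\
t\left(1+O\left(t^{-1/12}\log t\right)\right),
$$
and $(k_j+1)^2t_j^{-1/4}=O(t^{-1/12})$. Applying Proposition \ref{block_prop}
to the prime $m_j$ in dimension $k_j$, we obtain $a^{(j)}\in\Z^{k_j}$ such
that
\begin{equation} \label{block_bound}
w\left(\frac{\mu a^{(j)}}{m_j}\right)\ \geq\ \gamma
\quad\hbox{whenever } m_j\nmid\mu,
\qquad\hbox{where}\quad
\gamma\ =\ \frac2t\left(1-C_2t^{-1/13}\right)
\end{equation}
and $C_2$ is an absolute constant.

We join these vectors into the single vector
$$
\alpha\ =\ \left(\frac{a^{(1)}}{m_1},\ \frac{a^{(2)}}{m_1m_2},\ \ldots,\
\frac{a^{(J)}}{m_1\cdots m_J}\right)\ \in\ \R^{k-2},
$$
and claim that
\begin{equation} \label{alpha_bound}
w(\lambda\alpha)\ \geq\ \gamma
\quad\hbox{for every integer } 1\leq\lambda<m_1\cdots m_J.
\end{equation}
Indeed, let $j$ be the least index for which $m_1\cdots m_j$ does not divide
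$\lambda$. Then $\lambda=m_1\cdots m_{j-1}\mu$ with $m_j\nmid\mu$. The $j$th
block of $\lambda\alpha$ is $\mu a^{(j)}/m_j$, and so (\ref{alpha_bound})
follows from (\ref{block_bound}) on deleting the other blocks.

It remains to pass to the modulus $p$. Choose $b\in\Z^{k-2}$ with
$|b-p\alpha|_\infty\leq 1/2$, let $L=\lfloor t/4\rfloor\geq t/5$, and put
$$
a\ =\ (1,\ L,\ b)\ \in\ \Z^k.
$$
We will show that for $1\leq\lambda\leq p-1$,
\begin{equation} \label{final_bound}
w\left(\frac{\lambda a}{p}\right)\ \geq\ \gamma-\frac{10}{t^2}.
\end{equation}
Replacing $\lambda$ by $p-\lambda$ if necessary, we may assume that
$\lambda\leq p/2$. We may also assume that $w(\lambda a/p)<2/t$, since
otherwise (\ref{final_bound}) is clear. Each coordinate of $\lambda a/p$ is
then at distance less than $2/t$ from an integer. The first coordinate gives
$\lambda/p<2/t$. It follows that $0<L\lambda/p<1/2$, and so the second
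coordinate gives $L\lambda/p<2/t$. Therefore
$$
\frac{\lambda}{p}\ <\ \frac{10}{t^2}.
$$
By (\ref{product_bound}), this puts $\lambda$ in the range covered by
(\ref{alpha_bound}). Since
$|\lambda b/p-\lambda\alpha|_\infty\leq\lambda/(2p)$, we deduce from
(\ref{w_lipschitz}) that
$$
w\left(\frac{\lambda a}{p}\right)\ \geq\ w\left(\frac{\lambda b}{p}\right)
\ \geq\ w(\lambda\alpha)-\frac{\lambda}{p}\ \geq\ \gamma-\frac{10}{t^2}.
$$
This is (\ref{final_bound}). Together with (\ref{ell_formula}) it gives
$$
l_n(p)\ \geq\ \frac{2p}{t}\left(1-C_2t^{-1/13}-\frac5t\right),
$$
and the theorem follows.

\section{Proof of Proposition \ref{block_prop}} \label{block_section}

For a real number $t\geq 1$ we write
$$
H\ =\ \lceil 4t^{3/4}\rceil,\qquad\hbox{so that}\qquad
4t^{3/4}\ \leq\ H\ \leq\ 5t^{3/4}.
$$
Call a $j\times j$ integer matrix $Y$ {\it $t$-good} if
\begin{itemize}
\item every entry of $Y-tI$ is at most $H$ in absolute value, and
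\item $\det Y$ is a prime lying in $[t^j,\ t^j(1+t^{-1/4})]$.
\end{itemize}
We require two results about such matrices. The first is proved in section
\ref{matrix_section} and the second in section \ref{lemma_section}.

\begin{proposition} \label{matrix_prop}
There is an absolute constant $t_0$ such that, whenever $t\geq t_0$,
$j\geq 1$ and $4jH\leq t$, there exists a $t$-good $j\times j$ matrix.
\end{proposition}

\begin{lemma} \label{border_lemma}
Suppose that $4jH\leq t$, and let $Y$ be a $t$-good $j\times j$ matrix with
determinant $q$. Given any $D\in\Z$ and $u\in\Z^j$, there exist $r,c\in\Z^j$
and $d\in\Z$ such that
$$
\det\begin{pmatrix} Y & c\\ r^T & d\end{pmatrix}\ =\ D
$$
and
$$
|r-u|_\infty\leq H-1,\qquad |c|_\infty\leq H-1,\qquad
\left|d-\frac Dq\right|\leq\frac{2H}{t}\,|r|_1.
$$
\end{lemma}

Take $C_1=\max(60,t_0^{1/4})$. There is nothing to prove unless
$C_1n^2t^{-1/4}<1$, and in that case $t\geq t_0$ and
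$4nH\leq 20nt^{3/4}\leq t$.

Let $Y$ be a $t$-good $(k-1)\times(k-1)$ matrix, with determinant $q$. Apply
Lemma \ref{border_lemma} with $D=p$, and with every coordinate of $u$ equal
to $\lfloor t/n\rfloor$. We obtain a $k\times k$ integer matrix
$$
W\ =\ \begin{pmatrix} Y & c\\ r^T & d\end{pmatrix},\qquad \det W\ =\ p,
$$
in which
\begin{equation} \label{r_bound}
|r_i-t/n|\ \leq\ H\qquad(1\leq i\leq k-1).
\end{equation}
In particular $|r|_1\leq t+nH\leq 2t$. Since $p=t^k/n$ and
$t^{k-1}\leq q\leq t^{k-1}(1+t^{-1/4})$, we have
$|p/q-t/n|\leq t^{3/4}/n\leq H$. The lemma therefore also gives
\begin{equation} \label{d_bound}
|d-t/n|\ \leq\ H+\frac{2H}{t}\cdot 2t\ =\ 5H.
\end{equation}

Let $B$ be the matrix of the linear map
$$
(x_1,\ldots,x_k)\ \longmapsto\
(x_1,\ \ldots,\ x_{k-1},\ nx_k-x_1-\cdots-x_{k-1}).
$$
This map is injective and takes $\Z^k$ into the lattice $\Gamma$ of Lemma
\ref{geometry_lemma}. We check that $X=BW$ is close to $tI$. The first $k-1$
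rows of $X$ are those of $W$, so their entries differ from those of $tI$ by
at most $H$. In the last row, (\ref{r_bound}) and (\ref{d_bound}) give
\begin{align*}
|X_{ki}|\ &=\ \Bigl|nr_i-\sum_{h=1}^{k-1}Y_{hi}\Bigr|\ \leq\ nH+(k-1)H
\qquad(i<k),\\
|X_{kk}-t|\ &=\ \Bigl|nd-t-\sum_{h=1}^{k-1}c_h\Bigr|\ \leq\ 5nH+(k-1)H.
\end{align*}
Thus every entry of $X-tI$ is at most $6nH$ in absolute value. By
(\ref{norm_comparison}), for all $y\in\R^k$,
\begin{equation} \label{distortion}
\|Xy\|\ \leq\ t\|y\|+2\,|(X-tI)y|_\infty\ \leq\ (t+12n^2H)\,\|y\|.
\end{equation}

The lattice $\Lambda=W^{-1}\Z^k$ contains $\Z^k$ as a subgroup of index $p$.
Hence there is a vector $a\in\Z^k$ such that $a/p$ generates the cyclic group
$\Lambda/\Z^k$. Suppose that $p\nmid\lambda$, and let $y$ be any vector in
$\lambda a/p+\Z^k$. Then $y$ is a non-zero element of $\Lambda$, so $Wy$ is a
non-zero integer vector, and $Xy=B(Wy)$ is a non-zero element of $\Gamma$.
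Lemma \ref{geometry_lemma} gives $\|Xy\|\geq 2$, and by (\ref{distortion}),
$$
\|y\|\ \geq\ \frac{2}{t+12n^2H}\ \geq\
\frac2t\left(1-60n^2t^{-1/4}\right).
$$
Taking the minimum over $y$ completes the proof.

\section{Proof of Proposition \ref{matrix_prop}} \label{matrix_section}

It follows from a theorem of Ingham \cite{ingham} that there is a constant
$t_0\geq 1$ such that $[x,x+x^{3/4}]$ contains a prime for all $x\geq t_0$.
For $t\geq t_0$ we can therefore choose primes $q_1,q_2,\ldots$ with
$$
t^j\ \leq\ q_j\ \leq\ t^j+t^{3j/4}\ \leq\ t^j(1+t^{-1/4}).
$$
We construct a $t$-good $j\times j$ matrix of determinant $q_j$ by induction
on $j$. For $j=1$ the matrix $(q_1)$ will do.

Suppose that $Y$ is such a matrix of size $j$, and that $4(j+1)H\leq t$.
Apply Lemma \ref{border_lemma} with $D=q_{j+1}$ and $u=0$. The resulting
matrix has determinant $q_{j+1}$, and its new off-diagonal entries are at
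most $H$ in absolute value. As $|r|_1\leq jH\leq t/4$, its new diagonal entry
satisfies
$$
|d-t|\ \leq\ \left|\frac{q_{j+1}}{q_j}-t\right|+\frac{2H}{t}\,|r|_1
\ \leq\ t^{3/4}+\frac H2\ \leq\ H.
$$
So this matrix is $t$-good, and the induction is complete.

\section{Technical Lemmas} \label{lemma_section}

Write $e(x)=\exp(2\pi ix)$. We use the following estimate from \cite{weil}.
(If exactly one of $a$ and $b$ is zero, the sum equals $-1$.)

\begin{lemma} {\bf (A. Weil)} \label{weil_lemma}
If $q$ is a prime and $a,b\in\Z/q\Z$ are not both zero, then
$$
\left|\sum_{x\in(\Z/q\Z)^*}e\left(\frac{ax+bx^{-1}}{q}\right)\right|
\ \leq\ 2\sqrt q.
$$
\end{lemma}

It has the following standard consequence.

\begin{lemma} \label{hyperbola_lemma}
Let $q$ be a prime, and let $P,Q\subseteq\Z/q\Z$ satisfy $|P||Q|>4q^{3/2}$.
Then for any residues $x_0$ and $E\neq 0$ there exist $x\in x_0+P-P$ and
$y\in Q-Q$ with $xy=E$.
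\end{lemma}

\noindent {\bf Proof of Lemma \ref{hyperbola_lemma}.}
Define
$$
f(x)\ =\ \frac{|P\cap(P+x-x_0)|}{|P|},\qquad
g(y)\ =\ \frac{|Q\cap(Q+y)|}{|Q|}.
$$
These functions are supported on $x_0+P-P$ and on $Q-Q$, respectively. We
have $f(x)=\sum_a f_a\,e(ax/q)$, where
$$
f_a\ =\ \frac{e(-ax_0/q)}{q|P|}\,\Bigl|\sum_{z\in P}e(az/q)\Bigr|^2.
$$
Thus $f_0=|P|/q$, and $\sum_a|f_a|=1$ by Parseval's identity. In the same
way, the Fourier coefficients of $g$ satisfy $g_0=|Q|/q$ and
$\sum_b|g_b|=1$. Separating the term $a=b=0$ and applying Lemma
\ref{weil_lemma} to the others, we find that
\begin{align*}
\sum_{x\neq 0}f(x)\,g(Ex^{-1})\ &=\
\sum_{a,b}f_a\,g_b\sum_{x\neq 0}e\left(\frac{ax+bEx^{-1}}{q}\right)\\
&\geq\ \frac{(q-1)|P||Q|}{q^2}-2\sqrt q
\ \geq\ \frac{|P||Q|}{2q}-2\sqrt q\ >\ 0.
\end{align*}
Any non-zero term on the left gives the required $x$ and $y$.
\bigskip

\noindent {\bf Proof of Lemma \ref{border_lemma}.}
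Every row and every column of $Y-tI$ has absolute sum at most $jH\leq t/4$.
Hence, for all $y\in\R^j$,
\begin{equation} \label{expansion}
|Yy|_\infty\ \geq\ \frac t2\,|y|_\infty
\qquad\hbox{and}\qquad
|Y^Ty|_\infty\ \geq\ \frac t2\,|y|_\infty.
\end{equation}
Let $\adj Y=qY^{-1}$ be the adjugate of $Y$, which is an integer matrix. Then
\begin{equation} \label{det_formula}
\det\begin{pmatrix} Y & c\\ r^T & d\end{pmatrix}\ =\ dq-r^T(\adj Y)\,c.
\end{equation}

The group $\Z^j/Y\Z^j$ has prime order $q$, so $Y$ has rank $j-1$ modulo $q$.
It follows that $\adj Y$ has rank one modulo $q$. There are therefore
non-zero homomorphisms $\phi,\psi:\Z^j\to\Z/q\Z$ such that
$$
r^T(\adj Y)\,c\ \equiv\ \phi(r)\psi(c)\pmod q
\qquad\hbox{for all } r,c\in\Z^j.
$$
Since $(\adj Y)Y=qI$, the kernel of $\psi$ contains $Y\Z^j$. Both subgroups
have index $q$, so they are equal. Likewise the kernel of $\phi$ is
$Y^T\Z^j$. By (\ref{expansion}), every non-zero vector in either kernel has a
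coordinate of absolute value at least $t/2>H$. Consequently $\phi$ and $\psi$
are injective on the box $\{0,1,\ldots,H-1\}^j$. Let $P$ and $Q$ be the
images of this box under $\phi$ and $\psi$. As $q\leq 2t^j$,
$$
|P||Q|\ =\ H^{2j}\ \geq\ 16\,t^{3j/2}\ >\ 4\,(2t^j)^{3/2}\ \geq\ 4q^{3/2}.
$$

If $q\nmid D$, then Lemma \ref{hyperbola_lemma}, with $x_0=\phi(u)$ and
$E=-D$, gives $r,c\in\Z^j$ such that
$$
|r-u|_\infty\leq H-1,\qquad |c|_\infty\leq H-1,\qquad
\phi(r)\psi(c)\equiv -D\pmod q.
$$
If $q\mid D$, then $r=u$ and $c=0$ have the same properties. In either case
$$
d\ =\ \frac{D+r^T(\adj Y)\,c}{q}\ =\ \frac Dq+r^TY^{-1}c
$$
is an integer, and with this choice the determinant (\ref{det_formula})
equals $D$. Finally, (\ref{expansion}) gives $|Y^{-1}c|_\infty\leq 2H/t$,
which yields the stated bound for $d$.
\bigskip

\noindent {\bf Proof of Lemma \ref{geometry_lemma}.}
Put $x_0=0$. The unit ball is the union, over $0\leq i\leq k$, of the sets
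$$
\{x\in\R^k\ :\ 0\leq x_h-x_i\leq 1\ \hbox{ for all } 0\leq h\leq k\},
$$
and these overlap only in sets of measure zero. The linear map
$x\mapsto(x_h-x_i)_{h\neq i}$ takes the $i$th set onto $[0,1]^k$. Both this
map and its inverse have integer matrices, so it preserves volume. The ball
therefore has volume $k+1$.

A non-zero integer vector $x$ with $\|x\|<2$ has $\|x\|=1$, and so lies in
$\{0,1\}^k$ or in $\{0,-1\}^k$. The sum of its coordinates then has absolute
value between $1$ and $k=n-1$. Hence $x\notin\Gamma$.
\bigskip

\noindent {\bf Proof of Corollary \ref{threshold_corollary}.}
Write $t(n)$ for the quantity in (\ref{t_definition}). Theorem
\ref{main_theorem} gives $\beta p\leq l_\nu(p)\leq 2p/t(\nu)$, and so
$$
p^{1/\nu}\ \leq\ t(\nu)\ \leq\ 2/\beta.
$$

For the other direction we may assume that $2C\beta^{1/13}\leq 1/2$, since
otherwise the assertion is trivial. Put
$$
T\ =\ \frac2\beta\left(1-2C\beta^{1/13}\right)\ \geq\ \frac1\beta,
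\qquad n\ =\ \left\lceil\frac{\log p}{\log T}\right\rceil.
$$
As $p\to\infty$ with $\beta$ fixed, both $t(n)$ and $p^{1/n}$ tend to $T$. By
Theorem \ref{main_theorem},
$$
\liminf_{p\to\infty}\frac{l_n(p)}{p}\ \geq\
\frac2T\left(1-CT^{-1/13}\right)\ \geq\
\beta\,\frac{1-C\beta^{1/13}}{1-2C\beta^{1/13}}\ >\ \beta.
$$
So for large $p$ we have $\nu\leq n$, and $p^{1/\nu}\geq p^{1/n}=T+o(1)$, as
required.

\begin{thebibliography}{99}

\bibitem{blr} Y. F. Bilu, V. F. Lev and I. Z. Ruzsa, {\it Rectification
principles in additive number theory}, Discrete Comput. Geom. {\bf 19}
(1998), 343--353.

\bibitem{cou} L. Clozel, H. Oh and E. Ullmo, {\it Hecke operators and
equidistribution of Hecke points}, Invent. Math. {\bf 144} (2001), 327--351.

\bibitem{conwaysloane} J. H. Conway and N. J. A. Sloane, {\it Sphere
Packings, Lattices and Groups}, 3rd edition, Springer, 1999.

\bibitem{croot} E. Croot, {\it A structure theorem for positive density sets
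having the minimal number of 3-term arithmetic progressions}, arXiv preprint,
2003.

\bibitem{crootlev} E. Croot and V. F. Lev, {\it Open problems in additive
combinatorics}, in Additive Combinatorics, CRM Proc. Lecture Notes {\bf 43},
Amer. Math. Soc., 2007, 207--233.

\bibitem{ingham} A. E. Ingham, {\it On the difference between consecutive
primes}, Quart. J. Math. Oxford {\bf 8} (1937), 255--266.

\bibitem{lev} V. F. Lev, {\it Simultaneous approximations and covering by
arithmetic progressions in ${\mathbb F}_p$}, J. Combin. Theory Ser. A
{\bf 92} (2000), 103--118.

\bibitem{linnik} Yu. V. Linnik and B. F. Skubenko, {\it Asymptotic
distribution of integral matrices of third order}, Vestnik Leningrad. Univ.
{\bf 19} (1964), 25--36. See also Yu. V. Linnik, {\it Ergodic Properties of
Algebraic Fields}, Springer, 1968.

\bibitem{straus} E. G. Straus, {\it Differences of residues (mod $p$)},
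J. Number Theory {\bf 8} (1976), 40--42.

\bibitem{weil} A. Weil, {\it On some exponential sums}, Proc. Nat. Acad. Sci.
U.S.A. {\bf 34} (1948), 204--207.

\end{thebibliography}

\end{document}
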